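\documentclass[letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-genericity of IVHS by counting monomials]{Non-genericity of
geometric infinitesimal variations of Hodge structure by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

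\begin{abstract}
Allaud and Fernandez showed that, in high degree, hypersurfaces in smooth
projective toric varieties, hypersurfaces in certain weighted projective
spaces and complete intersections in projective space have non-generic
infinitesimal variations of Hodge structure. We derive all three results from
the residue description of cohomology and one elementary count of monomials.
The proof uses no Torelli theorem and no property of the Jacobian ideal. It
applies to all simplicial projective toric varieties of dimension at least
four.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The image of the differential of a period map is a space of commuting
horizontal endomorphisms, that is, an integral element of Griffiths' system.
One would like to know which further equations hold when the period map comes
from geometry. Allaud~\cite{A} found such equations for hypersurfaces in
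projective space, using Donagi's symmetrizers. Allaud and
Fernandez~\cite{AF} extended the result to hypersurfaces in smooth toric
varieties and in weighted projective spaces, and to complete intersections.
This note gives a simpler proof of their theorems
(Theorems~\ref{th:toric}, \ref{th:weighted} and~\ref{th:ci}).

The main point is that the infinitesimal variation $E$, of weight $k$,
satisfies
\begin{equation}\label{eq:main}
  \dim E\ \geq\ 3\,\lceil h^{k-1,1}/h^{k,0}\rceil .
\end{equation}
In~\cite{AF} the two sides are estimated separately. The left side is
identified with a number of moduli, by a different theorem in each case:
Green's infinitesimal Torelli theorem, Tu's weighted Macaulay theorem, and
Peters' local Torelli theorem. For the right side, the toric case calls on the
Danilov--Khovanskii formulas and Ehrhart reciprocity. For a general simplicial
toric variety the Torelli property is left as a hypothesis; a recent Torelli
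theorem for toric hypersurfaces can be found in~\cite{Gi}. We know of no other
proof of the results of~\cite{AF}.

Here neither side of~\eqref{eq:main} is computed. Residues provide monomials
that span $E$, $H^{k,0}$ and $H^{k-1,1}$. If bases are extracted greedily
along a monomial order, the factors of a basis element of $H^{k-1,1}$ are
basis elements of $E$ and $H^{k,0}$. Almost every monomial factors in at least
six ways, so $h^{k,0}\dim E$ is at least $6h^{k-1,1}$ up to a small error.
Together with Hodge symmetry this gives~\eqref{eq:main}.

Beyond basic Hodge theory and toric geometry, the only tool is the
representation of cohomology by rational forms (Theorem~\ref{th:residue}),
which is also the starting point of~\cite{AF}. The symmetrizer obstruction is
Allaud's, and we include a short proof of the linear algebra it requires. The
greedy bases are the standard monomials of Gr\"obner theory, which go back to
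Macaulay~\cite{Mac}.

Section~\ref{sec:criterion} proves a criterion for non-genericity and states
its applications. The criterion is checked for toric hypersurfaces in
Section~\ref{sec:toric}, of which the weighted case in
Section~\ref{sec:weighted} is an instance, and for complete intersections in
Section~\ref{sec:ci}.

\section{Symmetrizers, standard monomials and a criterion for
non-genericity}\label{sec:criterion}

Let $H=\bigoplus_i H^{k-i,i}$ be a Hodge structure of weight $k\geq 3$,
polarized by $Q$, and put $h_i:=\dim H^{k-i,i}$, so that $h_i=h_{k-i}$. Let $V$
be the space of $Q$-skew endomorphisms of $H$ of type $(-1,1)$. Restriction to
$H^{k-i,i}$ defines
\[
  p_i:V\longrightarrow H^i:=\hom(H^{k-i,i},H^{k-i-1,i+1}).
\]
An \emph{infinitesimal variation of Hodge structure} is a subspace
$E\subset V$ whose elements commute. Those of dimension $e$ form a closed
subvariety $V_e$ of the Grassmannian $G(e,V)$. The infinitesimal variation of
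a family at one of its members is the image of the differential of the period
map.

\begin{definition}[Donagi~\cite{D}, Allaud~\cite{A}]
A \emph{symmetrizer} of a subspace $E^0\subset H^0$ is a linear map
$\sigma:E^0\to H^1$ such that
\[
  \sigma(\alpha)\,\alpha'=\sigma(\alpha')\,\alpha
  \qquad\text{for all }\alpha,\alpha'\in E^0 .
\]
We write $\Sigma_e\subset G(e,H^0)$ for the set of subspaces that have a
nonzero symmetrizer.
\end{definition}

The set $\Sigma_e$ is Zariski closed, being the locus where a map of vector
bundles fails to be injective. Hence so is
\[
  Z_e:=\{E\in V_e :\ p_0|_E\text{ is not injective, or }p_0(E)\in\Sigma_e\}.
\]
If $\Sigma_e\neq G(e,H^0)$, then $Z_e\neq V_e$. To see this, take
$E^0\notin\Sigma_e$, extend each $\alpha\in E^0$ by zero to $H$, and let
$\alpha^*$ be its $Q$-adjoint. The maps $\alpha-\alpha^*$ belong to $V$. They
take values in $H^{k-1,1}\oplus H^{0,k}$ and, because $k\geq3$, they vanish on
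that subspace. So they commute, and they form a point of $V_e$ which $p_0$ maps
isomorphically onto $E^0$.

To say that $E$ lies in a proper subvariety of $V_e$ has content only when the
subvariety is specified. The following definition records what the proofs
in~\cite{A,AF} establish.

\begin{definition}\label{def:nongeneric}
A point $E\in V_e$ is \emph{non-generic} if $p_0$ is injective on $E$ and
\[
  p_0(E)\in\Sigma_e\subsetneq G(e,H^0).
\]
In particular, $E$ then lies in the proper closed subvariety $Z_e$ of $V_e$.
\end{definition}

The next statement is due to Allaud. In~\cite{A} it is reduced, by
distinguishing cases, to a lemma of his thesis, which we have not consulted.
The proof below rests on the commutator computation familiar from Strassen's
equations~\cite{S}.

\begin{proposition}\label{prop:symm}
If $h_0\geq2$ and $3\lceil h_1/h_0\rceil\leq e\leq\dim H^0$, then
$\Sigma_e\neq G(e,H^0)$.
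\end{proposition}

\begin{proof}
Choose $\lceil h_1/h_0\rceil$ maps $\phi_i\in H^0$ whose images together span
$H^{k-1,1}$. Choose $A,B\in\End(H^{k,0})$ with $AB-BA$ invertible, for example
a diagonal matrix with distinct entries and a cyclic permutation of the basis.
Let $E^0$ be any $e$-dimensional subspace containing all the $\phi_i$,
$\phi_iA$ and $\phi_iB$, and let $\sigma$ be a symmetrizer of $E^0$. Applying
the defining identity four times gives
\[
  \sigma(\phi_j)\phi_iAB=\sigma(\phi_iA)\phi_jB=\sigma(\phi_jB)\phi_iA
  =\sigma(\phi_i)\phi_jBA=\sigma(\phi_j)\phi_iBA .
\]
Thus $\sigma(\phi_j)\phi_i=0$ for all $i,j$, and so $\sigma(\phi_j)=0$. For any
$\alpha\in E^0$ we now have $\sigma(\alpha)\phi_j=\sigma(\phi_j)\alpha=0$ for
all $j$. Hence $\sigma=0$.
\end{proof}

We now isolate what residues will provide.

\begin{definition}
A \emph{monomial presentation} of an infinitesimal variation $E$ consists of
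finite sets $T,M_0,\dots,M_k$ of monomials in a polynomial ring, with
$T\cdot M_i\subset M_{i+1}$, and of maps $\theta:T\to E$ and
$\rho_i:M_i\to H^{k-i,i}$ whose images span their targets, such that
\begin{equation}\label{eq:mult}
  \theta(u)\,\rho_i(v)=\rho_{i+1}(uv)
  \qquad(u\in T,\ v\in M_i,\ 0\leq i<k).
\end{equation}
A \emph{factorization} of $w\in M_{i+1}$ is a pair $(u,v)\in T\times M_i$ with
$uv=w$. We denote by $b$ the number of elements of $M_1$ that have fewer than
six factorizations.
\end{definition}

\begin{theorem}\label{th:criterion}
An infinitesimal variation $E$ of weight $k\geq3$ is non-generic if it has a
monomial presentation such that
\begin{enumerate}
\item[(a)] every element of $M_1,\dots,M_k$ has a factorization, and
\item[(b)] $h_0>6b$ and $h_0\geq 2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $e:=\dim E$. By (a) and~\eqref{eq:mult}, the maps
\begin{equation}\label{eq:onto}
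  E\otimes H^{k-i,i}\longrightarrow H^{k-i-1,i+1}\qquad(0\leq i<k)
\end{equation}
are surjective.

\emph{The symmetrizer.} Since $E$ is abelian, the kernel of any $\alpha\in E$
is stable under $E$. If this kernel contains $H^{k,0}$, it is all of $H$
by~\eqref{eq:onto}. So $p_0$ is injective on $E$, and $e\leq\dim H^0$. Next, as
in~\cite[\S3]{AF}, we have $p_1(E)\neq0$: otherwise~\eqref{eq:onto} would give
$h_2=\dots=h_k=0$, whereas $h_k=h_0>0$. The map
$p_0(\alpha)\mapsto p_1(\alpha)$ is therefore well defined and nonzero on
$p_0(E)$, and it is a symmetrizer because $E$ is abelian. Thus
$p_0(E)\in\Sigma_e$. By Proposition~\ref{prop:symm}, it remains to show that
$e\geq3\lceil r\rceil$, where $r:=h_1/h_0$.

\emph{The count.} Order monomials lexicographically. Call an element of $T$,
$M_0$ or $M_1$ \emph{standard} if its image, under $\theta$, $\rho_0$ or
$\rho_1$ respectively, is not in the span of the images of the smaller elements
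of the same set. The standard elements map to bases, so there are $e$, $h_0$
and $h_1$ of them.

Let $(u,v)\in T\times M_0$. A relation
$\theta(u)=\sum_{u'<u}c_{u'}\theta(u')$ gives
$\rho_1(uv)=\sum c_{u'}\rho_1(u'v)$ by~\eqref{eq:mult}, and $u'v<uv$. The same
argument applies to $v$. So if $uv$ is standard, both $u$ and $v$ are
standard. There are $eh_0$ pairs of standard elements, and at least $h_1-b$
standard elements of $M_1$ have six or more factorizations. Hence
\[
  eh_0\ \geq\ 6(h_1-b)\ >\ 6h_1-h_0,\qquad\text{that is,}\qquad e>6r-1 .
\]

If $r\geq\frac12$, then $2r\geq\lceil r\rceil$, so the integer $e$ is at least
$3\lceil r\rceil$. If $r<\frac12$, use~\eqref{eq:onto} for $i=k-1$. It gives
$eh_1=eh_{k-1}\geq h_k=h_0$, so $e>2$, and again $e\geq3\lceil r\rceil$.
\end{proof}

The remaining sections deduce the following three results from
Theorem~\ref{th:criterion}. As in~\cite{AF}, $H$ is the middle vanishing
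cohomology for hypersurfaces and the middle primitive cohomology for complete
intersections.

\begin{theorem}\label{th:toric}
Fix a simplicial projective toric variety $P$ of dimension $n\geq4$ and an
ample Cartier class $\beta$ on $P$. For all sufficiently large $t$, the family
of hypersurfaces of class $t\beta$ has non-generic infinitesimal variation at
every quasi-smooth member, and in particular at a generic member.
\end{theorem}

\begin{theorem}\label{th:weighted}
Fix $n\geq4$ and weights $q_0,\dots,q_n$, any $n$ of which have greatest common
divisor $1$. For all sufficiently large multiples $d$ of
$\lcm(q_0,\dots,q_n)$, the family of hypersurfaces of degree $d$ in
$\CP(q_0,\dots,q_n)$ has non-generic infinitesimal variation at every
quasi-smooth member, and in particular at a generic member.
\end{theorem}

\begin{theorem}\label{th:ci}
The deformations of a smooth complete intersection $X\subset\CP^n$ of
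multidegree $(d_1,\dots,d_c)$ and dimension at least $3$ have non-generic
infinitesimal variation whenever
\[
  \delta:=d_1+\dots+d_c-(n+1)\ \geq\ 27cn^3 .
\]
\end{theorem}

\begin{remark}
These statements contain the three main theorems of~\cite{AF}. There the first
is stated for smooth $P$, the second for $q_0=1$ and
$\lcm(q_j)\mid\sum q_j$, and the third for large $\delta$. We have not tried to
optimize the thresholds. For hypersurfaces in $\CP^n$, the explicit computation
in~\cite{A} covers all $\delta\geq1$.
\end{remark}

\section{Toric hypersurfaces}\label{sec:toric}

Let $P$ be a simplicial projective toric variety of dimension $n$. Let
$S=\C[z_1,\dots,z_N]$ be its homogeneous coordinate ring, graded by the divisor
class group, and put $\beta_0:=\deg(z_1\cdots z_N)$. Fix an ample Cartier class
$\gamma$. A generic $f\in S_\gamma$ defines a quasi-smooth
hypersurface~\cite[Proposition 4.15]{BC}. We use the following form of
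Griffiths' theory of rational integrals, due to Batyrev and Cox.

\begin{theorem}[{\cite[Theorems 9.7 and 10.6]{BC}}]\label{th:residue}
Let $f\in S_\gamma$ define a quasi-smooth hypersurface $X$, and let $\Omega$ be
the Euler $n$-form of $P$. The sections of $\Omega_P^n(\ell X)$ are the forms
$A\Omega/f^\ell$ with $A\in S_{\ell\gamma-\beta_0}$. For $1\leq\ell\leq n$
their classes lie in $F^{n+1-\ell}H^n(P\setminus X,\C)$ and span
$\Gr_F^{n+1-\ell}H^n(P\setminus X,\C)$.
\end{theorem}

Put $\omega_\ell(A,f):=(-1)^{\ell-1}(\ell-1)!\,A\Omega/f^\ell$. For
$g\in S_\gamma$ we have
\begin{equation}\label{eq:derivative}
  \frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\omega_\ell(A,f+\varepsilon g)
  =\omega_{\ell+1}(gA,f).
\end{equation}
Let $k:=n-1$. The vanishing cohomology $H$ is the kernel of the second arrow in
the Gysin sequence
\[
  H^n(P\setminus X)\xrightarrow{\ \Res\ }H^{k}(X)(-1)\longrightarrow H^{n+1}(P),
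\]
an exact sequence of mixed Hodge structures. By Theorem~\ref{th:residue},
$A\mapsto\Res\omega_{i+1}(A,f)$ therefore induces a surjection
\[
  \rho_i:S_{(i+1)\gamma-\beta_0}\longrightarrow\Gr_F^{k-i}H=H^{k-i,i}.
\]
The map $\rho_0$ is also injective: a form with a simple pole and zero residue
is regular on $P$, and $H^0(P,\Omega^n_P)=0$.

Let $\theta:S_\gamma\to E$ be the differential at $f$ of the period map. It is
induced by the Gauss--Manin connection, which acts on these classes by
differentiating the rational forms (compare~\cite[Theorem 6.13]{V}).
So~\eqref{eq:derivative} says that $\theta(g)\rho_i(A)=\rho_{i+1}(gA)$. The
sets $T$ and $M_i$ of all monomials of degrees $\gamma$ and
$(i+1)\gamma-\beta_0$ thus form a monomial presentation of $E$, and
$h_0=\#M_0$.

Now let $\gamma=t\beta$. Represent $\beta$ by an invariant divisor
$\sum a_jD_j$, let $n_j$ be the primitive generators of the rays of the fan,
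and let
\[
  \Delta:=\{x\in\R^n:\langle x,n_j\rangle+a_j\geq0\text{ for all }j\}.
\]
This is an $n$-dimensional lattice polytope, since $\beta$ is ample and
Cartier. The monomials of degree $\ell\beta$ are the products
$\prod z_j^{\langle x,n_j\rangle+\ell a_j}$ with $x\in\ell\Delta\cap\Z^n$. Such
a monomial is divisible by $z_1\cdots z_N$ exactly when $x$ is an interior
point. We may therefore identify
\[
  T=t\Delta\cap\Z^n,\qquad M_i=\Int\big((i+1)t\Delta\big)\cap\Z^n,
\]
and multiplication becomes addition.

Let $v_1,\dots,v_s$ be the vertices of $\Delta$. The next lemma adapts the
usual proof that large multiples of a lattice polytope are normal
(see~\cite[\S2.2]{CLS}).

\begin{lemma}\label{le:polytope}
For $t\geq s+5$, every element of $M_{i+1}$, $i\geq 0$, has a factorization,
and $b$ is bounded independently of $t$.
\end{lemma}

\begin{proof}
The interior points of $\ell\Delta$ are exactly the sums $\sum\lambda_jv_j$
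with all $\lambda_j>0$ and $\sum\lambda_j=\ell$. Write $w\in M_{i+1}$ in this
way, and put $c_j:=\lceil\lambda_j\rceil-1$. Then $0\leq c_j<\lambda_j$ and
$\sum c_j\geq2t-s\geq t+5$. Hence there are integers $m_j$ with
\begin{equation}\label{eq:choice}
  0\leq m_j\leq c_j,\qquad \textstyle\sum m_j=t .
\end{equation}
Every such choice gives a factorization
$w=\sum m_jv_j+\sum(\lambda_j-m_j)v_j$.

Now take $w\in M_1$, and suppose that two of the $\lambda_j$, say $\lambda_1$
and $\lambda_2$, exceed $5$. Choose non-negative integers with sum $t-5$ that
are bounded by $c_1-5,c_2-5,c_3,\dots,c_s$ respectively. Adding $\nu$ to the
first and $5-\nu$ to the second, for $\nu=0,\dots,5$, gives six solutions
of~\eqref{eq:choice}. The resulting factorizations are distinct because
$v_1\neq v_2$.

So if $w$ has fewer than six factorizations, then $\lambda_j\leq5$ for all $j$
except one index $j_0$. The lattice vector
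$w-2tv_{j_0}=\sum\lambda_j(v_j-v_{j_0})$ then has length at most
$5s\diam\Delta$. Thus $b$ is at most $s$ times the number of lattice vectors of
at most this length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:toric}]
Here $k=n-1\geq3$, and $h_0=\#(\Int(t\Delta)\cap\Z^n)$ tends to infinity with
$t$. By Lemma~\ref{le:polytope}, both hypotheses of
Theorem~\ref{th:criterion} hold for large $t$.
\end{proof}

\section{Weighted projective hypersurfaces}\label{sec:weighted}

Smoothness of $P$ played no part above, so this case needs no new argument.

\begin{proof}[Proof of Theorem~\ref{th:weighted}]
Under the hypothesis on the weights, $P=\CP(q_0,\dots,q_n)$ is a simplicial
projective toric variety with class group $\Z$ and homogeneous coordinate ring
$\C[z_0,\dots,z_n]$, where $\deg z_j=q_j$; see~\cite{CLS}. Put
$m:=\lcm(q_0,\dots,q_n)$. The section $z_j^{m/q_j}$ generates $\OO_P(m)$ on
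$\{z_j\neq0\}$, and these $n+1$ sections define a finite morphism $P\to\CP^n$.
So $m$ is an ample Cartier class. Apply Theorem~\ref{th:toric} with $\beta=m$.
\end{proof}

\section{Complete intersections in projective space}\label{sec:ci}

Let $X=\{F_1=\dots=F_c=0\}\subset\CP^n$ be a smooth complete intersection of
dimension $k=n-c\geq3$, with $\deg F_a=d_a$ and $\delta\geq2$. We may assume
that all $d_a\geq2$, since eliminating a linear equation lowers $n$ and $c$
without changing $X$ or $\delta$.

Every first-order deformation of $X$ comes from varying the $F_a$. Indeed,
$H^1(X,\OO_X(1))=H^2(X,\OO_X)=0$, so the Euler sequence gives
$H^1(X,\mathcal T_{\CP^n}|_X)=0$. Hence $\bigoplus_aH^0(X,\OO_X(d_a))$ maps
onto $H^1(X,\mathcal T_X)$, and sections of $\OO_X(d_a)$ lift to $\CP^n$.

A monomial presentation is provided by the Cayley trick of Terasoma, Konno and
Dimca~\cite{T,K,Di} (see also~\cite[\S2]{Mav}), which we recall. Grade
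$S:=\C[x_0,\dots,x_n,\mu_1,\dots,\mu_c]$ by $\deg x_j=(0,1)$ and
$\deg\mu_a=(1,-d_a)$.

\begin{proposition}\label{prop:cayley}
The sets $T$ and $M_i$ of all monomials of bidegrees $(1,0)$ and $(i,\delta)$
form a monomial presentation of the infinitesimal variation $E$ of $X$.
\end{proposition}

\begin{proof}
For $c=1$, set $\mu_1=1$ and use Section~\ref{sec:toric}. For $c\geq2$, $S$ is
the homogeneous coordinate ring of the smooth toric variety
$Y:=\CP(\bigoplus_a\OO(d_a))$, of dimension $n+c-1$, and
$\beta_0=(c,-\delta)$. The polynomial $F:=\sum\mu_aF_a$ defines a smooth
hypersurface of the ample class $(1,0)$. Varying $F$ amounts to varying the
$F_a$, so the differential of the period map is a surjection
$\theta:S_{(1,0)}\to E$.

The complement $U:=Y\setminus\{F=0\}$ is a bundle of affine spaces over
$\CP^n\setminus X$. The Gysin sequence of $X\subset\CP^n$ thus reads
\[
  H^{n+c-1}(U)\xrightarrow{\ \Res\ }H^k(X)(-c)\longrightarrow H^{n+c}(\CP^n),
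\]
and the image of $\Res$ is the primitive cohomology $H$. By
Theorem~\ref{th:residue} for $Y$, with $\ell=c+i$, the map
$A\mapsto\Res\omega_{c+i}(A,F)$ induces a surjection
$\rho_i:S_{(i,\delta)}\to H^{k-i,i}$. The map $\Res$ is topological, hence flat
in families, so~\eqref{eq:mult} again follows from~\eqref{eq:derivative}.
\end{proof}

\begin{lemma}\label{le:ci}
Every element of $M_{i+1}$, $i\geq0$, has a factorization, and
\[
  b\ \leq\ c\binom{n+1}{3}\binom{2\delta+n+3}{2}.
\]
\end{lemma}

\begin{proof}
A factorization of $w\in M_{i+1}$ is the same thing as a divisor of $w$ of the
form $\mu_ax^I$ with $|I|=d_a$. One exists, because $w$ is divisible by some
$\mu_a$ and then has degree at least $\delta+d_a$ in the $x_j$.

Suppose that $w\in M_1$ involves four distinct variables $y_1,\dots,y_4$ among
the $x_j$. Write $w=\mu_a\,y_1y_2y_3y_4\,gg'$, where $g$ and $g'$ are monomials
in the $x_j$ of degrees $d_a-2$ and $\delta-2$. The divisors $\mu_a\,g\,y_jy_l$
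with $j<l$ give six factorizations. Every other element of $M_1$ is obtained by
choosing an index $a$, three of the $x_j$, and a monomial in these of degree
$\delta+d_a\leq2\delta+n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ci}]
We have $H^{k,0}=H^0(X,\OO_X(\delta))$. Since $k\geq3$, four general linear
forms are algebraically independent on the cone over $X$. Hence
$h_0\geq\binom{\delta+3}{3}>\delta^3/6$. For $\delta\geq27cn^3$ we have
$2\delta+n+3\leq3\delta$, and Lemma~\ref{le:ci} gives
\[
  6b\ \leq\ cn^3\cdot\frac{9\delta^2}{2}\ \leq\ \frac{\delta^3}{6}\ <\ h_0 .
\]
Clearly $h_0\geq2$, so Theorem~\ref{th:criterion} applies.
\end{proof}

\begin{remark}
There is also a threshold for $\delta$ that is independent of $n$ and $c$. The
Hilbert function of a complete intersection depends only on the degrees, so
$h_0$ is the number of monomials of degree $\delta$ outside
$(x_1^{d_1},\dots,x_c^{d_c})$. Since $c\leq n-3$ and $d_a\geq2$, these include
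all that are squarefree of degree $0$ or $6$ in $x_1,\dots,x_{n-3}$ and
arbitrary in the other four variables. For $\delta\geq6$ this gives
\[
  h_0\ \geq\ \max\Big\{1,\binom{n-3}{6}\Big\}\binom{\delta-3}{3}
  \ \geq\ \varepsilon\,n^6\delta^3,
\]
while Lemma~\ref{le:ci} gives $b\leq Cn^6\delta^2$. Here $\varepsilon,C>0$ are
absolute constants, and Theorem~\ref{th:criterion} applies once
$\delta>\max\{6,6C/\varepsilon\}$.
\end{remark}

\end{document}
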